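\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\qedsymbol}{$\diamond$}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathcal{P}_2(\mathbb{R})}
\newcommand{\Pac}{\mathcal{P}_2^{ac}(\mathbb{R})}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title[A direct proof for a 1D model with nonlocal velocity]{A direct proof of
well-posedness for a one dimensional transport model with nonlocal velocity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Carrillo, Ferreira and Precioso on
gradient flow solutions of the one dimensional transport equation driven by the
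Hilbert transform, with or without viscosity and confinement. No generation
theorem for gradient flows or monotone operators is used. In quantile variables
the unconfined free energy is an integral of logarithms of positive linear
forms, and the Cauchy--Schwarz inequality then bounds the speed of the
variational scheme for every initial measure with finite second moment.
Convergence of the scheme, regularization and the energy identity follow from
this bound. The same structure yields the inviscid limit, at the rate
$\sqrt{2\kappa t}$, with no assumption on the initial energy.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns probability measure solutions of
\begin{equation}\label{pde}
\partial_t\rho+\partial_x\big(H(\rho)\rho\big)
=\kappa\,\partial_{xx}\rho+\alpha\,\partial_x(x\rho),
\qquad H(\rho)(x)=\frac1\pi\,P.V.\int_\R\frac{d\rho(y)}{x-y},
\end{equation}
where $\kappa,\alpha\ge0$. The main theorem of Carrillo, Ferreira and Precioso
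\cite[Theorem 3.2]{CFP} says that, from any initial measure with finite second
moment, the variational scheme of \cite{JKO} converges to the unique gradient
flow of the associated free energy. This flow has a density at all positive
times, contracts the Wasserstein distance, satisfies the energy identity and,
if $\alpha>0$, tends to equilibrium exponentially fast.

Our aim is to derive the whole theorem from one a priori estimate. If
$\rho^n_\tau$ is the $n$-th iterate of the scheme with step $\tau$, then
\begin{equation}\label{introbound}
\frac{d_2^2(\rho_\tau^{n-1},\rho_\tau^n)}{\tau^2}
\le\frac{c}{n\tau}+\alpha^2\int_\R x^2\,d\rho_0,
\qquad c:=\kappa+\frac1{2\pi}.
\end{equation}
This comes from the Cauchy--Schwarz inequality and an induction on $n$. The
initial energy does not appear in it, so a Dirac mass is no harder than a
smooth density. The discrete solutions are at once seen to be a Cauchy family,
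and their limit inherits its regularity from \eqref{introbound}.

The rest of this section reviews earlier proofs and fixes the notation.
Section 2 contains the properties of the free energy that we need. In Section 3
we prove \eqref{introbound}, then state and prove the theorem, and finish with
the inviscid limit and the weak form of \eqref{pde}.

\subsection{Background: the Model and Earlier Proofs}

For $\alpha=0$, equation \eqref{pde} is a one dimensional analogue of the
quasi-geostrophic equation and a model for dislocations; $\alpha=1$ gives its
form in self-similar variables, see \cite{CFP}. For $\kappa=0$ it is the Dyson
equation of random matrix theory.

The proof in \cite{CFP} checks semicontinuity, coercivity and convexity along
generalized geodesics, and then quotes \cite[Theorem 11.2.1]{AGS}, which rests
on the theory of gradient flows in metric spaces. The same theory is used in
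\cite{BO}. A lighter route is to pass to quantile functions and quote the
Hilbert space theory of \cite{Brezis}. Quantile functions are used in this way
for other kernels in \cite{BCDP,DSBHS}, and Bertucci, Lions and Souganidis
\cite{BLS}, whose work is the closest to ours, treat the inviscid equation by
monotone operators in these variables. Along that route, the content of the
theorem lies in the general results on generation of the semigroup, on its
extension to rough data and regularizing effect, and on convergence of the
implicit scheme. For $\kappa=0$ there is also an approach by viscosity
solutions \cite{BDLL,BLL}, which gives bounded densities, contraction and the
energy identity.

We keep the quantile functions and replace the general results by
\eqref{introbound}. We do not approximate the kernel, the operator or the
initial datum, and we need no generalized geodesics, compactness of measures or
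potential theory. The argument also closes a gap in \cite{CFP} concerning
absolute continuity when $\kappa=0$, see Remark \ref{reading}.

Several ingredients are known. Quantile variables were used for the attractive
logarithmic energy in \cite{BCC}. The relations \eqref{key} below are familiar
for logarithmically homogeneous barriers in convex programming \cite{NN,NT}.
The first two are used in \cite{BLS}, along smooth inviscid solutions, to bound
$d_2(\rho_t,\rho_0)$, and the variations in Lemma \ref{variation} appear there
too. That homogeneity bounds time derivatives is an idea of B\'enilan and
Crandall \cite{BC}, and pointwise bounds of Li--Yau type for the schemes of
diffusion equations are proved in \cite{Cou1,Cou2}. Lemma \ref{density} is the
known fact that finite free Fisher information \cite{Voi} forces an $L^3$
density; its proof follows the idea of Belinschi and Bercovici presented in
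\cite[Chapter 8]{MS}. The monotonicity and chain rule computations in Section 3
are classical \cite{Brezis}. Our contribution is \eqref{introbound}, the proof
built on it, and the rate in Theorem \ref{inviscid}.

\subsection{Probability Measures and Quantile Functions}

We write $\PP$ for the probability measures with finite second moment, $d_2$
for the quadratic Wasserstein distance, and $\Pac$ for the measures in $\PP$
that have a density, denoted by the same letter. Let $\ip{\cdot}{\cdot}$ and
$\|\cdot\|$ be the scalar product and norm of $L^2=L^2(0,1)$, and let
$K\subset L^2$ be the closed convex cone of nondecreasing functions. For
$X\in K$, let $X'$ be its almost everywhere derivative and $\rho_X$ the image
of Lebesgue measure under $X$. Thus $X$ is the quantile function of $\rho_X$.

Besides standard real analysis, we use the following textbook facts.
\begin{enumerate}
\item[(a)] The map $X\mapsto\rho_X$ is an isometry of $K$ onto $(\PP,d_2)$, so
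geodesics correspond to segments. If $\rho=\rho_X\in\Pac$ has distribution
function $M$, then $M(X(s))=s$, and the optimal map from $\rho$ to
$\mu=\rho_Y$ is $T_\rho^\mu=Y\circ M$ \cite[Section 2.2]{Villani}.
\item[(b)] The relative entropy with respect to a fixed probability measure is
nonnegative, and lower semicontinuous under weak convergence
\cite[Section 9.4]{AGS}.
\item[(c)] An absolutely continuous curve in a Hilbert space is differentiable
almost everywhere and is the integral of its derivative
\cite[Remark 1.1.3]{AGS}.
\end{enumerate}

\section{Properties of the Free Energy}

For $\rho\in\PP$ put
\[
\mathcal U[\rho]=\int_\R\rho\log\rho\,dx,\quad
\mathcal V[\rho]=\int_\R\frac{x^2}2\,d\rho,\quad
\mathcal W[\rho]=-\frac1{2\pi}\iint_{\R^2}\log|x-y|\,d\rho(x)\,d\rho(y),
\]
where $\mathcal U=+\infty$ outside $\Pac$, and $\kappa\,\mathcal U$ means $0$
if $\kappa=0$. As in \cite{CFP}, the free energy $E=E_{\kappa,\alpha}$ equals
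$\kappa\,\mathcal U+\alpha\mathcal V+\mathcal W$ on $\Pac$ and $+\infty$
elsewhere.

\subsection{Quantile variables and minimizers}

Entropy and interaction can be written as a single integral. On the triangle
$\{0<r\le s<1\}$, let $m$ be the sum of $\frac1\pi\,dr\,ds$ on $\{r<s\}$ and
$\kappa\,ds$ on the diagonal. Its total mass is $c$. Define the linear
operation $D$ by
\[
DX(r,s)=X(s)-X(r)\quad\text{for }r<s,\qquad DX(s,s)=X'(s).
\]
For $X\in K$ we have $DX\ge0$, and we set
\begin{equation}\label{defF}
F(X)=-\int\log DX\,dm,\qquad \Phi(X)=F(X)+\frac\alpha2\|X\|^2 .
\end{equation}

\begin{lem}\label{basic}
Let $X\in K$ and $\rho=\rho_X$.
\begin{enumerate}
\item[i)] $\rho\in\Pac$ if and only if $X'>0$ a.e.
\item[ii)] $F(X)=\kappa\,\mathcal U[\rho]+\mathcal W[\rho]$. Hence
$\Phi(X)\le E[\rho]$, with equality if $\rho\in\Pac$.
\item[iii)] $F$ is convex and lower semicontinuous on $K$, is not identically
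$+\infty$, and satisfies $F(X)\ge-C(1+\|X\|)$ with $C=C(\kappa)$.
\end{enumerate}
\end{lem}

\begin{proof}
\emph{Part i):} Monotonicity gives $\int_{X^{-1}(B)}X'\,ds\le|B|$ for intervals
$B$, hence for open sets, hence for Borel sets. If $X'>0$ a.e., null sets
therefore have null preimages, and $\rho\in\Pac$. Conversely, if $\rho\in\Pac$,
then $M'=\rho$ at $X(s)$ for a.e.\ $s$, and differentiating $M(X(s))=s$ gives
$\rho(X)X'=1$ a.e.

\emph{Part ii):} The inequality above gives $\int_0^1e^{-|X|}X'\,ds\le2$. Since
$\log X'\le|X|+e^{-|X|}X'$, the positive part of $\log X'$ is integrable. Now
$\mathcal U[\rho]=-\int_0^1\log X'\,ds$: this follows from $\rho(X)X'=1$ if
$\rho\in\Pac$, and both sides are $+\infty$ otherwise. Off the diagonal,
$\log DX\le DX$ and $DX$ is integrable, and this part of $F$ is
$\mathcal W[\rho]$ by the definition of $\rho_X$.

\emph{Part iii):} Convexity follows from that of $-\log$, and $F$ is finite at
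$X(s)=s$. The two expressions
\[
\mathcal W[\rho]+\frac1\pi\iint_{r<s}DX\,dr\,ds,
\qquad \mathcal U[\rho]+\int_0^1|X|\,ds+\log2
\]
are nonnegative and lower semicontinuous in $X$. For the first, apply Fatou's
lemma to $DX-\log DX\ge0$. The second is the entropy of $\rho$ relative to
$\frac12e^{-|x|}dx$. The terms added to $\mathcal W$ and $\mathcal U$ are
continuous and at most $C(1+\|X\|)$.
\end{proof}

\begin{definition}
Let $X\in K$. We call $w\in L^2$ a \emph{force at $X$} if $F(X)<\infty$ and
\begin{equation}\label{force}
F(Y)\ge F(X)-\ip{w}{Y-X}\qquad\text{for all }Y\in K.
\end{equation}
We then call $u=w-\alpha X$ a \emph{velocity at $X$}.
\end{definition}

In terms of $u$, inequality \eqref{force} reads
\begin{equation}\label{vel}
\Phi(Y)\ge\Phi(X)-\ip{u}{Y-X}+\frac\alpha2\|Y-X\|^2
\qquad\text{for all }Y\in K.
\end{equation}
Adding two such inequalities, for velocities $u$ at $X$ and $\tilde u$ at $Y$,
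gives
\begin{equation}\label{mono}
\ip{u-\tilde u}{X-Y}\le-\alpha\|X-Y\|^2 .
\end{equation}

\begin{lem}\label{prox}
For $\lambda>0$ and $f\in L^2$, the functional
$J(X)=F(X)+\frac\lambda2\|X\|^2-\ip fX$ has a unique minimizer $X$ on $K$, and
$\lambda X-f$ is a force at $X$.
\end{lem}

\begin{proof}
By Lemma \ref{basic}, $\inf J$ is finite, and convexity at the midpoint gives
\[
\tfrac\lambda4\|X-Y\|^2\le J(X)+J(Y)-2\inf J\qquad\text{for all }X,Y\in K .
\]
So minimizing sequences are Cauchy, and by lower semicontinuity their limit $X$
is the unique minimizer. For $Y\in K$ and $0<\theta<1$, convexity gives
\[
0\le\frac{J(X+\theta(Y-X))-J(X)}\theta
\le F(Y)-F(X)+\ip{\lambda X-f}{Y-X}+O(\theta),
\]
and we let $\theta\to0$.
\end{proof}

\subsection{Homogeneity and its consequences}

The next lemma is the basis of all the estimates below.

\begin{lem}\label{variation}
Let $w$ be a force at $X$. Then
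\begin{equation}\label{first}
\ip wY\ge\int\frac{DY}{DX}\,dm\qquad\text{for all }Y\in K .
\end{equation}
The two sides are equal for $Y=\varphi(X)$, where $\varphi\in C^1(\R)$ has
bounded derivative and need not be monotone. Consequently, for $Y\in K$,
\begin{equation}\label{key}
\ip wX=c,\qquad \ip wY\ge0,\qquad
\ip wY\ip{\tilde w}X\ge c^2\ \text{ if $\tilde w$ is a force at $Y$.}
\end{equation}
\end{lem}

\begin{proof}
Since $F(X)<\infty$, we have $DX>0$ $m$-a.e. Whenever $X+\varepsilon Y\in K$,
\eqref{force} gives
\[
\varepsilon\ip wY\ge F(X)-F(X+\varepsilon Y)
=\int\log\Big(1+\varepsilon\frac{DY}{DX}\Big)\,dm .
\]
For $Y\in K$, divide by $\varepsilon>0$ and apply Fatou's lemma as
$\varepsilon\to0$. For $Y=\varphi(X)$, small $\varepsilon$ of both signs are
allowed and $|DY/DX|\le\|\varphi'\|_\infty$, so we get equality. The choice
$\varphi(x)=x$ gives $\ip wX=c$. Finally, by the Cauchy--Schwarz inequality,
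\[
\ip wY\ip{\tilde w}X\ge\int\frac{DY}{DX}\,dm\int\frac{DX}{DY}\,dm\ge c^2 .
\qedhere
\]
\end{proof}

\begin{lem}\label{density}
If there is a force $w$ at $X$, then $\rho_X\in\Pac$, and so
$E[\rho_X]=\Phi(X)<\infty$.
\end{lem}

\begin{proof}
For $\kappa>0$ the entropy is finite, and there is nothing to prove. Let
$\kappa=0$. For $z=x+iy$ with $y>0$ put
\[
\varphi(\xi)=\frac1{\xi-z},\qquad
p=\operatorname{Im}\varphi(X)=\frac y{|X-z|^2},\qquad
G=\int_0^1\varphi(X)\,ds=a+ib .
\]
The difference quotient of $\varphi$ at $\xi,\eta$ is
$-\varphi(\xi)\varphi(\eta)$. Lemma \ref{variation}, applied to the real and
imaginary parts of $\varphi$, thus gives $G^2=-2\pi\int_0^1w\,\varphi(X)\,ds$.
Take imaginary parts and use the Cauchy--Schwarz inequality, with
$b=\int_0^1p\,ds>0$:
\[
a^2b^2=\pi^2\Big(\int_0^1wp\,ds\Big)^2\le\pi^2\,b\int_0^1w^2p\,ds .
\]
Since $\int_\R p\,dx=\pi$, we obtain $\int_\R a^2b\,dx\le\pi^3\|w\|^2$.

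Next, $\int_\R\prod_{j=1}^3(\xi_j-z)^{-1}dx=0$ for real $\xi_1,\xi_2,\xi_3$,
because all poles lie on one side of the line of integration. By H\"older's
inequality the integral of the modulus is at most $\int_\R|z|^{-3}dx$, so
Fubini's theorem gives $\int_\R G^3\,dx=0$. The imaginary part of this identity
yields
\[
\int_\R b^3\,dx=3\int_\R a^2b\,dx\le3\pi^3\|w\|^2 .
\]
The Poisson integrals $b/\pi$ are thus bounded in $L^3(\R)$. They converge
weakly to $\rho_X$ as $y\to0$, so $\rho_X$ has a density in $L^3(\R)$.
\end{proof}

\section{Well-posedness, large time behavior and vanishing viscosity}

Fix $\rho_0\in\PP$, with quantile function $X_0$, and a step $\tau>0$. The
variational scheme is
\begin{equation}\label{scheme}
\rho^0_\tau=\rho_0,\qquad
\rho^n_\tau=\operatorname*{argmin}_{\rho\in\PP}
\Big\{\frac1{2\tau}d_2^2(\rho_\tau^{n-1},\rho)+E[\rho]\Big\}.
\end{equation}
The \emph{discrete solution} $\rho^\tau_t$ runs from $\rho_\tau^{n-1}$ to
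$\rho_\tau^n$ along the constant speed geodesic for $(n-1)\tau\le t\le n\tau$.

To see that \eqref{scheme} is well defined, put $Z_0=X_0$ and apply Lemma
\ref{prox} with $\lambda=\alpha+1/\tau$ and $f=Z_{n-1}/\tau$. It shows that
$\frac1{2\tau}\|X-Z_{n-1}\|^2+\Phi(X)$ has a unique minimizer $Z_n\in K$, and
that
\[
u_n=\frac{Z_n-Z_{n-1}}\tau\qquad\text{and}\qquad w_n=u_n+\alpha Z_n
\]
are a velocity and a force at $Z_n$. We have $E[\rho_X]\ge\Phi(X)$ on $K$, with
equality at $Z_n$ by Lemma \ref{density}. Hence $\rho^n_\tau=\rho_{Z_n}$ is the
unique minimizer in \eqref{scheme}.

\subsection{The speed of the scheme}

We now prove \eqref{introbound}.

\begin{proposition}\label{speed}
For all $n\ge1$ we have $\|u_n\|\le g(n\tau)$, where
\[
g(t)=\Big(\frac ct+\alpha^2\|X_0\|^2\Big)^{1/2}.
\]
\end{proposition}

\begin{proof}
Put $q=1+\alpha\tau$ and $e_n=\tau(\|w_n\|^2/c-\alpha)$. We claim that
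$e_n\le1/n$. Take the scalar product of $qZ_n=Z_{n-1}+\tau w_n$ with $w_n$ and,
if $n\ge2$, with $w_{n-1}$. Since $\ip{w_k}{Z_k}=c$, we find
\[
\ip{w_n}{Z_{n-1}}=c\,(1-e_n),\qquad
\ip{w_{n-1}}{Z_n}=\frac{c+\tau\ip{w_{n-1}}{w_n}}q
\le c\,\Big(1+\frac{e_{n-1}+e_n}{2q}\Big).
\]
By \eqref{key}, it follows that $e_1\le1$ and that, for $n\ge2$, $e_n<1$ and
\[
\frac{e_n}{1-e_n}\le\frac{e_{n-1}+e_n}{2q}.
\]
Suppose that $e_{n-1}\le1/(n-1)$ and $e_n>1/n$. Then the left side is positive
and exceeds both $e_{n-1}$ and $e_n$, which is impossible since $q\ge1$. The
claim follows by induction, and gives
\[
\|u_n\|^2=\|w_n\|^2-2\alpha c+\alpha^2\|Z_n\|^2
\le\frac c{n\tau}+\alpha\big(\alpha\|Z_n\|^2-c\big).
\]
Finally, $\ip{Z_n-Z_{n-1}}{Z_n}=\tau(c-\alpha\|Z_n\|^2)$, so either
$\alpha\|Z_n\|^2\le c$ or $\|Z_n\|\le\|Z_{n-1}\|$. By induction,
$\alpha\|Z_n\|^2\le c+\alpha\|X_0\|^2$.
\end{proof}

\subsection{The gradient flow}

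We use the notion of solution of \cite{CFP,AGS}. If $E[\rho]<\infty$, the
subdifferential $\partial E(\rho)$ consists of the $\xi\in L^2(\rho)$ such
that, as $\mu\to\rho$,
\begin{equation}\label{subdiff}
E[\mu]\ge E[\rho]+\int_\R\xi(x)\,(T_\rho^\mu(x)-x)\,d\rho+o(d_2(\rho,\mu)).
\end{equation}
It is empty if $E[\rho]=\infty$. The tangent space $\mathrm{Tan}_\rho$ is the
closure of $\{\varphi':\varphi\in C_c^\infty(\R)\}$ in $L^2(\rho)$.

\begin{definition}
A curve $\rho_t\in AC^2_{loc}((0,\infty);\PP)$ is a \emph{gradient flow} of $E$
if it solves $\partial_t\rho_t+\partial_x(v_t\rho_t)=0$ in distributions for a
Borel field $v_t$ with $\|v_t\|_{L^2(\rho_t)}\in L^2_{loc}(0,\infty)$ and
$-v_t\in\mathrm{Tan}_{\rho_t}\cap\partial E(\rho_t)$ for a.e.\ $t$. It is a
\emph{curve of maximal slope} if $E[\rho_t]$ is nonincreasing and
\[
\frac d{dt}E[\rho_t]\le-\frac12|\dot\rho_t|^2-\frac12|\partial E|^2(\rho_t)
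\qquad\text{for a.e.\ }t,
\]
where $|\dot\rho_t|$ is the metric speed and
$|\partial E|(\rho)=\limsup_{\mu\to\rho}(E[\rho]-E[\mu])_+/d_2(\rho,\mu)$.
\end{definition}

\begin{lem}\label{dictionary}
A curve $\rho_t=\rho_{X_t}$ in $AC^2_{loc}((0,\infty);\PP)$ is a gradient flow
of $E$ if and only if the time derivative $\dot X_t$ is a velocity at $X_t$ for
a.e.\ $t$. In that case $v_t\circ X_t=\dot X_t$ for a.e.\ $t$.
\end{lem}

\begin{proof}
Under either condition, $\rho_t$ has a density and finite energy for a.e.\ $t$.
Let $M_t$ be its distribution function and $v_t=\dot X_t\circ M_t$. Then
$v_t\circ X_t=\dot X_t$ and $\|v_t\|_{L^2(\rho_t)}=\|\dot X_t\|$. This field
solves the continuity equation, since for $\varphi\in C_c^\infty(\R)$
\begin{equation}\label{chain}
\frac d{dt}\int_\R\varphi\,d\rho_t=\ip{\dot X_t}{\varphi'(X_t)}
=\int_\R\varphi'v_t\,d\rho_t .
\end{equation}
If $f\in L^2(\rho_t)$ is orthogonal to every $\varphi'$, then $f\rho_t$ is an
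integrable constant, so $f=0$. Hence $\mathrm{Tan}_{\rho_t}=L^2(\rho_t)$. As
countably many $\varphi$ suffice for this argument, any other field solving the
continuity equation agrees with $v_t$ for a.e.\ $t$.

It remains to show, for $\rho=\rho_X$ of finite energy, that
$-v\in\partial E(\rho)$ if and only if $u=v\circ X$ satisfies \eqref{vel}. For
$\xi=-v$ and $\mu=\rho_Y$, the integral in \eqref{subdiff} is $-\ip u{Y-X}$. So
\eqref{vel} implies \eqref{subdiff}, because $E[\rho_Y]\ge\Phi(Y)$. Conversely,
for $Y\in K$ and $0<\theta<1$ the function $Y_\theta=(1-\theta)X+\theta Y$ has
$Y_\theta'>0$ a.e., so Lemma \ref{basic} gives
\[
E[\rho_{Y_\theta}]=\Phi(Y_\theta)
\le(1-\theta)\Phi(X)+\theta\Phi(Y)-\frac\alpha2\theta(1-\theta)\|Y-X\|^2 .
\]
Insert this in \eqref{subdiff}, cancel $E[\rho]=\Phi(X)$, divide by $\theta$
and let $\theta\to0$ to get \eqref{vel}.
\end{proof}

The following is \cite[Theorem 3.2]{CFP}; see Remark \ref{reading} about the
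wording of its last part.

\begin{thm}\label{main}
Let $\kappa,\alpha\ge0$ and $\rho_0\in\PP$.
\begin{enumerate}
\item \textbf{(Existence and uniqueness)} As $\tau\to0$, the discrete solutions
converge, uniformly on bounded time intervals, to a curve $\rho_t=S_t[\rho_0]$
in $\PP$ that is locally Lipschitz on $(0,\infty)$. It is the only gradient
flow of $E$ that tends to $\rho_0$ as $t\to0$, and $\rho_t\in\Pac$ for every
$t>0$.

\item \textbf{(Contraction)} The maps $S_t$ form a semigroup, and for all
$\mu_0\in\PP$
\[
d_2(S_t[\rho_0],S_t[\mu_0])\le e^{-\alpha t}\,d_2(\rho_0,\mu_0).
\]

\item \textbf{(Large time behavior)} If $\alpha>0$, then $E$ has a unique
minimizer $\bar\rho$, and for $0<t_0<t$
\begin{align*}
d_2(\rho_t,\bar\rho)&\le e^{-\alpha(t-t_0)}\,d_2(\rho_{t_0},\bar\rho),\\
E[\rho_t]-E[\bar\rho]&\le
e^{-2\alpha(t-t_0)}\big(E[\rho_{t_0}]-E[\bar\rho]\big).
\end{align*}

\item \textbf{(Energy identity)} The flow is a curve of maximal slope, and for
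$0<t_0\le t$
\begin{equation}\label{identity}
E[\rho_{t_0}]=E[\rho_t]+\int_{t_0}^t\int_\R|v_r|^2\,d\rho_r\,dr .
\end{equation}
This also holds for $t_0=0<t$, with left side
$(\kappa\,\mathcal U+\alpha\mathcal V+\mathcal W)[\rho_0]\in(-\infty,+\infty]$.
\end{enumerate}
\end{thm}

\begin{proof}
\emph{Step 1: Convergence of the scheme.} For $(n-1)\tau<t\le n\tau$ write
$Z^\tau_t=Z_n$ and $u^\tau_t=u_n$. The quantile function of $\rho^\tau_t$ is
$X^\tau_t=Z_n-(n\tau-t)u_n$. Since $g$ decreases, Proposition \ref{speed} gives
\[
\|u^\tau_t\|\le g(t),\qquad\|X^\tau_t-Z^\tau_t\|\le\tau g(t).
\]
For two steps $\sigma\le\tau$ we have
$\ip{u^\tau_t-u^\sigma_t}{Z^\tau_t-Z^\sigma_t}\le0$ by \eqref{mono}. Therefore
\[
\frac d{dt}\|X^\tau_t-X^\sigma_t\|^2
=2\ip{u^\tau_t-u^\sigma_t}{X^\tau_t-X^\sigma_t}\le8\tau g(t)^2
\qquad\text{for a.e.\ }t.
\]
Use this on $[\tau,T]$, and the speed bound alone on $[0,\tau]$. As $\tau\to0$,
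\[
\sup_{0\le t\le T}\|X^\tau_t-X^\sigma_t\|^2
\le4\Big(\int_0^\tau g\Big)^2+8\tau\int_\tau^Tg^2=O(\tau|\log\tau|).
\]
So $X^\tau_t$ converges locally uniformly to a curve $X_t\in K$ starting at
$X_0$, with $\|X_t-X_{t_0}\|\le\int_{t_0}^tg$ for $0\le t_0\le t$. This curve
is continuous at $0$ and locally Lipschitz on $(0,\infty)$. Put
$\rho_t=\rho_{X_t}$.

\emph{Step 2: The limit is a gradient flow.} Fix any $t>0$. Then
$Z^\tau_t\to X_t$, and $u^\tau_t$ converges weakly along some sequence
$\tau\to0$. Inequality \eqref{vel} for the pair $(Z^\tau_t,u^\tau_t)$ passes to
the limit by lower semicontinuity, so there is a velocity at $X_t$ of norm at
most $g(t)$. By Lemma \ref{density}, $\rho_t\in\Pac$ and
$E[\rho_t]=\Phi(X_t)<\infty$. Moreover, \eqref{vel} at two times $0<t_0<t$
gives $|\Phi(X_t)-\Phi(X_{t_0})|\le g(t_0)\|X_t-X_{t_0}\|$. Thus $\Phi(X_t)$ is
locally Lipschitz on $(0,\infty)$.

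For $Y\in K$, the formula for $X^\tau_t$ shows that
$\ip{u^\tau_t}{Z^\tau_t-Y}\ge\frac12\frac d{dt}\|X^\tau_t-Y\|^2$. Insert this
in \eqref{vel}, integrate over $[t,t+h]$ and let $\tau\to0$. Since $\Phi$ is
bounded below on bounded sets, Fatou's lemma gives
\[
\frac{\|X_{t+h}-Y\|^2-\|X_t-Y\|^2}{2h}
+\frac1h\int_t^{t+h}\Big(\Phi(X_r)+\frac\alpha2\|X_r-Y\|^2\Big)\,dr\le\Phi(Y).
\]
Letting $h\to0$, we see that $\dot X_t$ is a velocity at $X_t$ whenever it
exists. By Lemma \ref{dictionary}, $\rho_t$ is a gradient flow.

\emph{Step 3: Uniqueness and contraction.} If $Y_t$ and $\tilde Y_t$ are the
quantile functions of any two gradient flows, Lemma \ref{dictionary} and
\eqref{mono} give
\[
\frac d{dt}\|Y_t-\tilde Y_t\|^2\le-2\alpha\|Y_t-\tilde Y_t\|^2
\qquad\text{for a.e.\ }t>0 .
\]
So $e^{\alpha t}\|Y_t-\tilde Y_t\|$ is nonincreasing on $(0,\infty)$. This
proves uniqueness and contraction, and uniqueness gives the semigroup property.
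Parts (1) and (2) are proved.

\emph{Step 4: Energy identity.} For a.e.\ $t$, the function
$r\mapsto\Phi(X_r)+\ip{\dot X_t}{X_r}$ is differentiable at $r=t$, and by
\eqref{vel} it is minimal there. Hence
\begin{equation}\label{dissipation}
\frac d{dt}E[\rho_t]=-\|\dot X_t\|^2=-\int_\R|v_t|^2\,d\rho_t ,
\end{equation}
which integrates to \eqref{identity}. We have $|\dot\rho_t|=\|\dot X_t\|$ by
the isometry and $|\partial E|(\rho_t)\le\|\dot X_t\|$ by \eqref{subdiff}, so
$\rho_t$ is a curve of maximal slope. The scheme decreases $\Phi$, so
$\Phi(X_t)\le\Phi(X_0)$. By lower semicontinuity, $E[\rho_{t_0}]\to\Phi(X_0)$
as $t_0\to0$, which gives the case $t_0=0$.

\emph{Step 5: Large time behavior.} Let $\alpha>0$. By Lemma \ref{prox} with
$\lambda=\alpha$ and $f=0$, the functional $\Phi$ has a unique minimizer
$\bar X$, and $0$ is a velocity at $\bar X$. By Lemmas \ref{basic} and
\ref{density}, $\bar\rho=\rho_{\bar X}$ is the unique minimizer of $E$. It is a
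constant gradient flow, so Step 3 gives the first estimate in (3). Taking
$Y=\bar X$ in \eqref{vel}, we find for a.e.\ $t$
\[
E[\rho_t]-E[\bar\rho]
\le\ip{\dot X_t}{\bar X-X_t}-\frac\alpha2\|\bar X-X_t\|^2
\le\frac{\|\dot X_t\|^2}{2\alpha}.
\]
The second estimate follows from \eqref{dissipation} and Gronwall's lemma.
\end{proof}

\begin{remark}\label{reading}
In the arXiv version of \cite{CFP}, identity \eqref{identity} is misprinted:
the two energies are interchanged and $dx$ stands for $d\rho_r$. Also,
\cite[Remark 2.2]{CFP} asserts that $\mathcal W[\rho]<\infty$ implies
$\rho\in\Pac$, and absolute continuity for $\kappa=0$ is deduced from this. The
Cantor measure is a counterexample, since it gives mass
$O(\ell^{\log2/\log3})$ to intervals of length $\ell$. Lemma \ref{density}
supplies the missing argument.

The only effect on the statement is at $t_0=0$ in part (4). The value given
there equals $E[\rho_0]$ unless $\kappa=0$, $\rho_0\notin\Pac$ and
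$\mathcal W[\rho_0]<\infty$. In that case Step 4 shows that the dissipation on
$(0,t)$ is finite, so the identity would be false with $E[\rho_0]=+\infty$.
\end{remark}

Lemma \ref{variation} also compares different viscosities. The next result
contains \cite[Theorem 3.5]{CFP}, which assumes finite initial entropy and
interaction energy and gives no rate.

\begin{thm}\label{inviscid}
\textbf{(Vanishing viscosity)} Let $\alpha\ge0$, and let $\rho^\kappa_t$ and
$\rho^0_t$ be the gradient flows of $E_{\kappa,\alpha}$ and $E_{0,\alpha}$ with
the same initial measure in $\PP$. Then
$d_2^2(\rho^\kappa_t,\rho^0_t)\le2\kappa t$ for all $t\ge0$.
\end{thm}

\begin{proof}
Let $X_t$ and $Y_t$ be the two quantile functions. For a.e.\ $t$,
$w=\dot X_t+\alpha X_t$ and $\tilde w=\dot Y_t+\alpha Y_t$ are forces for the
respective viscosities, so $\ip w{X_t}+\ip{\tilde w}{Y_t}=\kappa+\frac1\pi$.
Dropping the diagonal in \eqref{first}, we get
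\[
\ip w{Y_t}+\ip{\tilde w}{X_t}
\ge\frac1\pi\iint_{r<s}\Big(\frac{DY_t}{DX_t}+\frac{DX_t}{DY_t}\Big)\,dr\,ds
\ge\frac1\pi .
\]
Hence $\frac d{dt}\|X_t-Y_t\|^2\le2\ip{w-\tilde w}{X_t-Y_t}\le2\kappa$.
\end{proof}

\subsection{Distributional solutions}

We close by checking that the flow solves \eqref{pde}.

\begin{proposition}
For $\varphi\in C_c^\infty(\R)$, the gradient flow satisfies, in the sense of
distributions on $(0,\infty)$,
\[
\frac d{dt}\int_\R\varphi\,d\rho_t
=\int_\R(\kappa\varphi''-\alpha x\varphi')\,d\rho_t
+\frac1{2\pi}\iint_{\R^2}\frac{\varphi'(x)-\varphi'(y)}{x-y}\,
d\rho_t(x)\,d\rho_t(y).
\]
\end{proposition}

\begin{proof}
The function $t\mapsto\int_\R\varphi\,d\rho_t$ is locally Lipschitz. Write
$\dot X_t=w-\alpha X_t$ in \eqref{chain}, where $w$ is a force at $X_t$, and
use the case of equality in \eqref{first} with $Y=\varphi'(X_t)$.
\end{proof}

\end{document}
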